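\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{Proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FB}{\dot{FB}}
\newcommand{\dv}{\mathrm{div}\,}

\numberwithin{equation}{section}

\begin{document}

\centerline{\Large A short existence proof for the stationary}
\smallskip
\centerline{\Large Navier-Stokes equations with the Coriolis force}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The theorem of Konieczny and Yoneda on stationary rotating
flows in Fourier-Besov spaces is given a short proof. The linear part of the
system is inverted algebraically. The nonlinear part is controlled, for all
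indices at once, by one estimate which needs only H\"older's inequality and
$L^1*L^p\subset L^p$. Existence for large forces under fast rotation then
follows from dominated convergence.

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{NSC}
-\Delta u+\Omega e_3\times u+(u\cdot\nabla)u+\nabla\Pi=F,\qquad
\dv u=0\qquad\mathrm{in~}\R^3 .
\end{equation}
It describes a steady viscous flow with velocity $u$ and pressure $\Pi$, driven
by a force $F$ and observed in a frame rotating about $e_3=(0,0,1)$. The number
$\Omega\in\R$ is the Coriolis parameter.

For the evolution problem, fast rotation is known to yield global solutions
with large data. This was shown by Babin, Mahalov and Nicolaenko \cite{BMN} for
periodic flows, and by Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} for
decaying ones. Konieczny and Yoneda \cite{KY} found a stationary counterpart.
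They solved (\ref{NSC}) in the Fourier-Besov spaces $\FB^{2-3/p}_{p,q}$, with
$3<p\le\infty$ and $q=p$ or $q=\infty$, for forces which are small in a norm
depending on $\Omega$. For $p=q<\infty$ they deduced that every force in
$\FB^{-3/p}_{p,p}$ is admissible once $|\Omega|$ is large.

Their proof passes through the evolution problem. It uses the Stokes-Coriolis
semigroup, the description of stationary mild solutions due to Cannone and Karch
\cite{CK}, and two separate bilinear estimates. The one for $q=p<\infty$ rests
on the Fourier transforms of powers of $|\xi|$, and the one for $q=\infty$ on
Bony's decomposition. Aurazo-Alvarez \cite{A} later treated all $q$ and
fractional dissipation, again with the semigroup and Bony's decomposition.

The proof given here uses none of these tools. At each frequency the linear part
of (\ref{NSC}) acts as multiplication by a complex number, so it can be inverted
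by hand. The nonlinear term is dominated by the convolution square of a single
nonnegative function. In such a square the two factors are interchangeable, so
we may assume that the first has the lower frequency. We put that factor in
$L^1$ and the other in $L^p$, and no other case remains.

Several ingredients come from earlier work. Reducing the Navier-Stokes equations
to a scalar convolution inequality goes back to Le Jan and Sznitman \cite{LS}.
The inequality in Lemma \ref{conv} is known: see Kerman \cite{K} for weighted
Lebesgue spaces, and Yang \cite{Y}, who considers $p>3/2$, $1<q<\infty$ and
estimates three frequency regions separately. Summing terms with spectra in
balls when the regularity is positive is a classical device \cite[Chapter 2]{BCD}.
The algebra of the Coriolis operator is also classical \cite{CDGG}. Our
contribution is the short route, and none of these results is assumed below.

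\subsection{Preliminaries}

Throughout, $3<p\le\infty$, $1\le q\le\infty$ and $s=2-3/p$, so that $s>1$.
Constants $C$ depend only on $p$. Velocities and forces are real, and
$\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. With $A_k=\{2^{k-1}<|\xi|\le2^k\}$
we put
\[
\|g\|_{p,q}=\Big\|\big(\|g\|_{L^p(A_k)}\big)_{k\in\mathbb{Z}}\Big\|_{\ell^q},
\qquad
\|u\|_{\FB^\sigma_{p,q}}=\big\||\xi|^\sigma\hat u\big\|_{p,q}.
\]
Thus $\|\cdot\|_{p,p}$ is the $L^p$ norm. The smooth dyadic partition used in
\cite{KY} gives an equivalent Fourier-Besov norm.

We abbreviate $\|f\|=\||\xi|^sf\|_{p,q}$, and denote by $E$ the real Banach space
of measurable $f:\R^3\to\mathbb{C}^3$ with $f(-\xi)=\overline{f(\xi)}$ and
$\|f\|<\infty$. Thus $u\in\FB^s_{p,q}$ means $\hat u\in E$. H\"older's
inequality gives
\begin{equation}\label{holder}
\|f\|_{L^1(A_k)}\le C2^k\|f\|,\qquad \|f\|_{L^2(A_k)}\le C2^{-k/2}\|f\|.
\end{equation}
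Hence $E\subset L^1+L^2$, and the convolution theorem applies to products of
elements of $\FB^s_{p,q}$.

For $\xi\ne0$ let $n=\xi/|\xi|$, and define the real matrices $P$ and $R$ by
\[
Pz=z-(n\cdot z)n,\qquad Rz=z\times n .
\]
The Leray projection $P$ eliminates the pressure. Accordingly, we call
$u\in\FB^s_{p,q}$ a \emph{solution} of (\ref{NSC}) if for almost every $\xi$
\begin{equation}\label{proj}
P\hat u=\hat u,\qquad
P\big(|\xi|^2\hat u+\Omega e_3\times\hat u\big)
=P\big(\hat F-\widehat{\dv(u\otimes u)}\big).
\end{equation}
The field $F+\Delta u-\Omega e_3\times u-\dv(u\otimes u)$ is then curl free, so it
is a gradient $\nabla\Pi$. (If $\hat F$ is not integrable near the origin, this
is understood modulo polynomials, as usual in homogeneous spaces.)

The linear part of (\ref{proj}) is inverted as follows. We have $R^*=-R$,
$PR=RP=R$ and $R^2=-P$, so on the range of $P$ the matrix $R$ plays the role of
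the imaginary unit. If $z=Pz$, then $(Pe_3)\times z$ is parallel to $n$, whence
$P(e_3\times z)=n_3\,n\times z=-n_3Rz$. The operator on the left of (\ref{proj})
is therefore $a-bR$, where $a=|\xi|^2$ and $b=\Omega n_3$. Its inverse on the
range of $P$ is
\begin{equation}\label{M}
M(\xi)=\frac{aP+bR}{a^2+b^2}
=\frac{|\xi|^4P+\Omega\xi_3|\xi|R}{|\xi|^6+\Omega^2\xi_3^2}.
\end{equation}
The matrix $M$ is real and even in $\xi$, and $M^*M=P/(a^2+b^2)$. In particular,
whatever the value of $\Omega$,
\begin{equation}\label{Mbound}
|M(\xi)z|\le|\xi|^{-2}|z|,\qquad z\in\mathbb{C}^3 .
\end{equation}

\section{Main results}

The force is measured with the weights introduced in \cite{KY}.

\begin{Definition}
Let
\[
w_1(\xi)=\frac{|\xi|^{6-3/p}}{|\xi|^6+\Omega^2\xi_3^2},\qquad
w_2(\xi)=\frac{\Omega|\xi_3||\xi|^{3-3/p}}{|\xi|^6+\Omega^2\xi_3^2}\,R(\xi).
\]
The space $X^{p,q}_\Omega$ consists of the tempered distributions $F$ such that
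$\hat F$ is a function away from the origin and
\[
\|F\|_{X^{p,q}_\Omega}=\|w_1\hat F\|_{p,q}+\|w_2\hat F\|_{p,q}<\infty .
\]
\end{Definition}

For $q=p$ this is the space $X^p_{\mathcal{C},\Omega}$ of \cite{KY}.

\begin{Theorem}\label{main}
Let $3<p\le\infty$ and $1\le q\le\infty$. There is $\varepsilon>0$, depending only
on $p$, with the following property. If $\Omega\in\R$ and
$\|F\|_{X^{p,q}_\Omega}\le\varepsilon$, then (\ref{NSC}) has exactly one solution
with $\|u\|_{\FB^{2-3/p}_{p,q}}\le2\varepsilon$. This solution satisfies
\begin{equation}\label{est}
\|u\|_{\FB^{2-3/p}_{p,q}}\le2\|F\|_{X^{p,q}_\Omega}.
\end{equation}
\end{Theorem}

\textbf{Note:} The case $q=p$ is the main theorem of \cite{KY} (Theorem 2.3 in
the arXiv version), and $q=\infty$ is the variant stated with it. As in
\cite{KY} and \cite{A}, uniqueness is obtained in a ball. In particular $u$ is
the only solution satisfying (\ref{est}).

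\medskip

The result of \cite{KY} on large forces is the case $q=p$ of the next statement.

\begin{Proposition}\label{large}
Let $3<p<\infty$, $1\le q<\infty$ and $F\in\FB^{-3/p}_{p,q}$. Then
$\|F\|_{X^{p,q}_\Omega}\to0$ as $|\Omega|\to\infty$. Consequently
Theorem \ref{main} applies to $F$ for all sufficiently large $|\Omega|$.
\end{Proposition}

\begin{Proof}
Both $|w_1\hat F|$ and $|w_2\hat F|$ are at most
$\theta_\Omega|\xi|^{-3/p}|\hat F|$, where
\[
\theta_\Omega(\xi)=\frac{|\xi|^3}{(|\xi|^6+\Omega^2\xi_3^2)^{1/2}}\le1 .
\]
Since $\theta_\Omega(\xi)\to0$ whenever $\xi_3\ne0$, the claim follows by dominated
convergence, first on each $A_k$ and then in the sum over $k$.
\end{Proof}

\textbf{Remark:} For $q<\infty$ the ball can be dropped from the uniqueness
statement. This goes beyond what is proved in \cite{KY}. We show it separately
in Section \ref{extra}, on which nothing else depends.

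\section{Proofs of main results}

\subsection{Proof of Theorem \ref{main}}

By (\ref{M}), the system (\ref{proj}) is equivalent to the following equation
for $f=\hat u\in E$:
\begin{equation}\label{fix}
f=M\hat F+B(f,f),
\end{equation}
where
\[
B(f,g)(\xi)=-\frac{i}{(2\pi)^3}\,M(\xi)\int_{\R^3}\big(\xi\cdot f(\eta)\big)\,
g(\xi-\eta)\,d\eta .
\]
(The time integral of the Stokes-Coriolis semigroup has symbol $M$, so this is
also the equation for the stationary mild solutions of \cite{KY}.) As $M$ is real
and even, the right side of (\ref{fix}) retains the symmetry required in $E$.

Formula (\ref{M}) reads $|\xi|^sM=w_1P+\mathrm{sgn}(\xi_3)\,w_2$, and
(\ref{Mbound}) gives $|B(f,g)|\le|\xi|^{-1}(|f|*|g|)$. With Lemma \ref{conv} below
we obtain
\[
\|M\hat F\|\le\|F\|_{X^{p,q}_\Omega},\qquad \|B(f,g)\|\le K\|f\|\,\|g\| .
\]
Fix any $0<\varepsilon\le1/(8K)$. On the ball $\|f\|\le2\varepsilon$ the right side
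of (\ref{fix}) has norm at most $\varepsilon+4K\varepsilon^2\le2\varepsilon$, and
Lipschitz constant at most $4K\varepsilon\le1/2$. So it has exactly one fixed
point $f$ in this ball. Finally
$\|f\|\le\|F\|_{X^{p,q}_\Omega}+\frac14\|f\|$, which implies (\ref{est}).
\hfill$\Box$

\subsection{Main estimate}

\begin{Lemma}\label{conv}
There is $K>0$, depending only on $p$, such that for $f,g\in E$
\[
\big\||\xi|^{-1}(|f|*|g|)\big\|\le K\|f\|\,\|g\| .
\]
\end{Lemma}

\begin{Proof}
We may assume that $\|f\|=\|g\|=1$. Put $h=|f|+|g|$ and
$c_k=\||\xi|^sh\|_{L^p(A_k)}$, so that $\|(c_k)\|_{\ell^q}\le2$. Let $h_k$ and $H_k$
be the restrictions of $h$ to $A_k$ and to the ball $|\xi|\le2^k$, extended by
zero. By positivity and symmetry,
\[
|f|*|g|\le h*h=\sum_{k,l}h_l*h_k\le2\sum_kH_k*h_k .
\]
Summing (\ref{holder}) gives $\|H_k\|_{L^1}\le C2^k$, and so
\[
\|H_k*h_k\|_{L^p}\le\|H_k\|_{L^1}\|h_k\|_{L^p}\le C2^{-k(s-1)}c_k .
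\]
Moreover $H_k*h_k$ vanishes for $|\xi|>2^{k+1}$, so only the terms with
$k\ge j-1$ contribute on $A_j$. Therefore
\[
\big\||\xi|^{s-1}(h*h)\big\|_{L^p(A_j)}\le C\sum_{m\ge-1}2^{-m(s-1)}c_{j+m}.
\]
Since $s>1$, the $\ell^q$ norm in $j$ of the right side is at most $C$.
\end{Proof}

This completes the proof of Theorem \ref{main} and Proposition \ref{large}.

\subsection{A complement on uniqueness}\label{extra}

The argument here is of a familiar type. A large solution is split into a small
part and a regular part, as in uniqueness proofs for the evolution problem
(compare \cite{FLT}), and an energy estimate concludes. We make no such claim
for $q=\infty$.

\begin{Proposition}
Let $q<\infty$. If $\varepsilon=\varepsilon(p)$ is small enough, then the solution
$u$ of Theorem \ref{main} is the only solution in $\FB^{2-3/p}_{p,q}$.
\end{Proposition}

\begin{Proof}
By (\ref{holder}) and Chebyshev's inequality, every $f\in E$ satisfies
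$|\{|f|>\lambda\}|\le C(r^3+\lambda^{-2}r^{-1}\|f\|^2)$ for all $\lambda,r>0$. The
choice $r^2=\|f\|/\lambda$ shows that $E\subset L^{3/2,\infty}$. We use O'Neil's
continuous inclusions \cite{O} in $\R^3$,
\[
L^{3,\infty}\cdot L^2\subset L^{6/5,2},\qquad L^{3/2,\infty}*L^{6/5,2}\subset L^2 .
\]
Let $V$ be the space with norm $\|z\|_V=\||\xi|z\|_{L^2}$. As
$|\xi|^{-1}\in L^{3,\infty}$, we get
\begin{equation}\label{hardy}
\big\||f|*|z|\big\|_{L^2}\le C\|f\|\,\|z\|_V .
\end{equation}

Let $v$ be any solution, and put $f=\hat u$, $g=\hat v$, $d=g-f$. Then
\begin{equation}\label{diff}
d=B(g,d)+B(d,f).
\end{equation}
Since $q<\infty$, we can write $g=g'+g''$, where $\|g'\|\le\varepsilon$ and $g''$ is
the restriction of $g$ to finitely many shells. Then $d-Td=B(g'',d)$, where
$Tz=B(g',z)+B(z,f)$. For small $\varepsilon$, Lemma \ref{conv} and (\ref{hardy})
show that $T$ has norm at most $1/2$ both on $E$ and on $V$. Also
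$B(g'',d)\in E\cap V$, because $g''\in L^1\cap L^2$ and $d\in L^1+L^2$. The Neumann
series now gives $d\in V$, that is, $w=v-u\in\dot H^1$.

Apply $a-bR$ to (\ref{diff}), take the $L^2$ pairing with $d$, and keep the real
part. The term containing $R$ drops out, and Plancherel's theorem gives
\[
\|\nabla w\|_{L^2}^2=\sum_{i,j}\int v_jw_i\,\partial_jw_i\,dx
+\sum_{i,j}\int w_ju_i\,\partial_jw_i\,dx .
\]
By (\ref{hardy}), the first sum is continuous in $w\in\dot H^1$. It vanishes for
$w\in C_c^\infty$, since $\dv v=0$, and hence for all $w\in\dot H^1$. Again by
(\ref{hardy}), the second sum is at most $C\varepsilon\|\nabla w\|_{L^2}^2$. For small
$\varepsilon$ this forces $d=0$.
\end{Proof}

\end{document}
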